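\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FnD}{\mathcal{F}^{(r)}(n,\Delta)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{On a simple construction of universal hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraph is universal for a family if every member of the family embeds into it.
Hetterich, Parczyk and Person derived sparse universal hypergraphs for $r$-uniform hypergraphs with $n$ vertices and maximum degree $\Delta$ from two theorems of Alon and Capalbo.
We give a short self-contained proof of their result, with the optimal number $O(n^{r-r/\Delta})$ of edges for all $r\ge3$ and $\Delta\ge2$.
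For $\Delta\ge3$ the host has exactly $n$ vertices. It is defined by comparing digits of binary words, and neither expanders nor randomness are used.
\end{abstract}

\maketitle

\section{Introduction}

We write $\FnD$ for the class of all $r$-uniform hypergraphs that have at most $n$ vertices, each lying in at most $\Delta$ edges. An $r$-uniform hypergraph into which all of them embed is \emph{$\FnD$-universal}. By a counting argument it needs $\Omega(n^{r-r/\Delta})$ edges~\cite{PP}. Throughout, implicit constants depend only on $r$ and $\Delta$.

For graphs, Alon and Capalbo attained this bound with $O(n)$ vertices~\cite{AC08}, and came within a factor $O(\ln^{4/\Delta}n)$ of it with exactly $n$ vertices~\cite{AC07}. Hetterich, Parczyk and Person carried these results over to hypergraphs. Our aim is a simple proof of their main theorem.

\begin{theorem}[{Hetterich, Parczyk and Person~\cite[Theorem~1.2]{HPP}}]\label{thm:HPP}
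Let $r\ge3$ and $\Delta\ge2$.
\begin{enumerate}
\item If, for some divisor $r'$ of $r$, the family $\cF^{(r')}(n,\Delta)$ has a universal hypergraph with $O(n)$ vertices and $O(n^{r'-r'/\Delta})$ edges, then $\FnD$ has one with $O(n)$ vertices and $O(n^{r-r/\Delta})$ edges.
\item If $r$ is even, then $\FnD$ has an explicit universal hypergraph with $O(n)$ vertices and $O(n^{r-r/\Delta})$ edges, and one with $n$ vertices and $O(n^{r-r/\Delta}\ln^{2r/\Delta}n)$ edges.
\item If $r$ is odd and $\Delta'=\lceil(r+1)\Delta/r\rceil$, then $\FnD$ has an explicit universal hypergraph with $O(n)$ vertices and $O(n^{r-(r+1)/\Delta'})$ edges, and one with $n$ vertices and $O(n^{r-(r+1)/\Delta'}\ln^{2(r+1)/\Delta'}n)$ edges.
\end{enumerate}
\end{theorem}

The proof in~\cite{HPP} is a reduction to both theorems of Alon and Capalbo, and most of the work lies in those. They need a decomposition into thin graphs, which rests on the Gallai--Edmonds theorem, and~\cite{AC08} constructs special walks in Ramanujan graphs of large girth.

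Two other approaches have appeared since. Nenadov~\cite{Nen} obtained $O(n^{r-r/\Delta}\ln^{r/\Delta}n)$ edges on $O(n)$ vertices for every $r$, using matroid partitioning and a tail bound for branching random walks on expanders. Chen, Hou and Liu~\cite{CHL} recently obtained $O(n^{r-r/\Delta})$ edges on exactly $n$ vertices whenever $\Delta>r/(r-1)$. This is a corollary of their theorem on hypergraphs of bounded density, which settles a conjecture of Alon, Dodson, Jackson, McCarty, Nenadov and Southern~\cite{ADJ}. Their proof combines vertex weights produced by a potential function argument, weighted separators, a discrepancy lemma and explicit spectral expanders.

\subsection{Results}
We prove the following two statements directly.

\begin{theorem}\label{thm:main}
For all $r\ge2$ and $\Delta\ge2$ there is an explicit $\FnD$-universal hypergraph on $n$ vertices that has $O(n^{r-r/\Delta})$ edges if $\Delta\ge3$, and $O(n^{r/2}\ln n)$ edges if $\Delta=2$.
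\end{theorem}

\begin{theorem}\label{thm:two}
For all $r\ge3$ there is an explicit $\cF^{(r)}(n,2)$-universal hypergraph with $5n$ vertices and $O(n^{r/2})$ edges.
\end{theorem}

Together they imply all of Theorem~\ref{thm:HPP}. They give the conclusion of~(1) without its hypothesis. They give (2) and~(3) because $(r+1)/\Delta'\le r/\Delta$, and because for $\Delta=2$ the exponents of $\ln n$ allowed there, namely $r$ and $2(r+1)/3$, exceed~$1$. Theorem~\ref{thm:two} also recovers~\cite[Theorem~1.3]{HPP}.

Both bounds follow from~\cite{CHL}, so our contribution is the proof. It quotes only Hall's marriage theorem and K\H{o}nig's theorem that a bipartite graph of maximum degree at most $\Delta$ has a proper edge colouring with $\Delta$ colours.

Several of its ideas come from earlier work. Treating each part of a decomposition in its own coordinate is the method of Alon and Capalbo. Decompositions into pseudoforests were used in~\cite{ADJ,Nen}. Separators were combined with Beck--Fiala rounding in~\cite{ADJ}. The closest work is~\cite{CHL}, where this is done level by level and the levels of neighbouring vertices are controlled. Hosts made of bags placed on a binary tree go back to Bhatt, Chung, Leighton and Rosenberg~\cite{BCLR}.

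The simplification comes from the size of the bags. Suppose that each node on some level of the tree is responsible for about $s^2$ vertices. Cutting a pseudoforest into pieces of size $s$ removes $O(s)$ vertices per node on average, and distributing the pieces causes an error of $O(s)$ at each node. A bag of size $\Theta(s)$ absorbs both. Hence ordinary unweighted separators suffice, and the bags can be filled exactly, so that no expander is needed to get down to $n$ vertices.

\subsection{Organization of the paper}
Section~\ref{sec:hit} replaces a hypergraph by $\Delta$ pseudoforests. In Section~\ref{sec:main} we construct the host and embed these pseudoforests simultaneously, which proves Theorem~\ref{thm:main}. In Section~\ref{sec:two} the same embedding lemma gives Theorem~\ref{thm:two}. The numerical constants are chosen for ease of checking.

\section{Hitting graphs}\label{sec:hit}

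A \emph{pseudoforest} is a graph with at most one cycle in each component. If every vertex of a set points to at most one other vertex, then the resulting pairs form a pseudoforest, since no component has more edges than vertices.

As in~\cite{PP,HPP}, we \emph{hit} every edge of a hypergraph with a small graph. Here that graph is a star with one doubled edge. The following lemma is a bounded degree variant of the decompositions in~\cite{Nen,CHL}; the latter also uses K\H{o}nig's theorem.

\begin{lemma}\label{lem:hit}
Let $r,\Delta\ge2$, let $H\in\FnD$, and fix an ordering of each edge of $H$. There are pseudoforests $F_1,\dots,F_\Delta$ on $V(H)$, whose union has maximum degree at most $r\Delta$, with the following property. For every edge $(v_1,\dots,v_r)$ of $H$, the pair $v_1v_2$ lies in at least two of the $F_i$, and each of $v_1v_3,\dots,v_1v_r$ lies in at least one.
\end{lemma}

\begin{proof}
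An \emph{incidence} is a pair $(v,e)$ with $v\in e\in E(H)$. The incidences in which $v$ is one of the first two vertices of $e$ form a bipartite graph of maximum degree at most $\Delta$. Colour them properly with colours from $[\Delta]$ by K\H{o}nig's theorem. Then colour the remaining incidences from $[\Delta]$ so that, at each vertex of $H$, all incidences have different colours.

Let $e=(v_1,\dots,v_r)$. If $(v_k,e)$ has colour $i$, let $v_k$ point in $F_i$ to $v_1$ if $k\ge2$, and to $v_2$ if $k=1$. Each vertex points at most once in each $F_i$, and is joined only to vertices with which it shares an edge of $H$. Since $(v_1,e)$ and $(v_2,e)$ have different colours, $v_1v_2$ lies in two of the $F_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on we assume $n\ge2\cdot350^2$, as complete hypergraphs will do for smaller $n$.

\subsection{A universal hypergraph}
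Put $s_d=\sqrt{n/2^d}$, and let $D\ge1$ be the largest integer with $s_D\ge350$. Define
\[
m_0=n,\qquad m_d=\lfloor s_d^2-350s_d\rfloor\quad(1\le d\le D),\qquad m_{D+1}=0.
\]
For $0\le d\le D$ we have $2m_{d+1}\le m_d\le s_d^2$ and $m_{d+1}\ge s_{d+1}^2-350s_{d+1}-1$, so
\[
0\le m_d-2m_{d+1}\le700s_{d+1}+2\le500s_d.
\]
For each binary word $w$ of length $d\in\{0,\dots,D\}$ take a \emph{bag} $B_w$ of $m_d-2m_{d+1}$ new vertices. We say that these vertices have \emph{word} $w$ and \emph{depth} $d$. The union $W$ of all bags has exactly $\sum_{d=0}^D2^d(m_d-2m_{d+1})=n$ vertices, of which $O(\sqrt n\,2^{d/2})$ have depth $d$.

Let $c=\lceil2\log_2(20r\Delta)\rceil$. For $i\in[\Delta]$ and $u,u'\in W$, possibly equal, we write $u\sim_iu'$ if
\begin{itemize}
\item their depths differ by at most $c+1$, and
\item their words agree in every position $t\equiv i\pmod\Delta$ that both words have.
\end{itemize}
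Given $u$ of depth $d$ and $\ell\in\{1,2\}$, the number of $u'$ with $u\sim_iu'$ for at least $\ell$ values of $i$ is
\begin{equation}\label{eq:degree}
O\bigl(s_d\,2^{d(1-\ell/\Delta)}\bigr)=O\bigl(\sqrt n\,2^{d(1/2-\ell/\Delta)}\bigr).
\end{equation}
Indeed, there are $O(1)$ choices for these values and for the depth of $u'$. After that only $d(1-\ell/\Delta)+O(1)$ digits of its word are free, and its bag has $O(s_d)$ vertices.

The hypergraph $\cH$ has vertex set $W$. An $r$-set is an edge of $\cH$ if it can be listed as $u_1,\dots,u_r$ so that $u_1\sim_iu_2$ for at least two values of $i$ and, for each $k\ge3$, $u_1\sim_iu_k$ for at least one value of $i$. Its universality comes from the following lemma, proved in Section~\ref{sec:embed}.

\begin{lemma}\label{lem:embed}
Let $F_1,\dots,F_\Delta$ be pseudoforests on a set $V$ of $n$ vertices whose union has maximum degree at most $5r\Delta$. Then there is a bijection $\varphi\colon V\to W$ such that $\varphi(v)\sim_i\varphi(v')$ for all $i\in[\Delta]$ and $vv'\in E(F_i)$.
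\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $H\in\FnD$, add isolated vertices until it has $n$ vertices, and apply Lemma~\ref{lem:embed} to the pseudoforests of Lemma~\ref{lem:hit}. The resulting bijection maps every edge of $H$ to an edge of $\cH$, so $\cH$ is universal.

To count edges, we choose $u_1$ first and sum over its depth. By~\eqref{eq:degree}, $e(\cH)$ is at most a constant times
\[
n^{r/2}\sum_{d=0}^D2^{d/2}\cdot2^{d(1/2-2/\Delta)}\cdot2^{d(r-2)(1/2-1/\Delta)}
=n^{r/2}\sum_{d=0}^D2^{d(r/2-r/\Delta)}.
\]
Since $2^D\le n$, this is $O(n^{r-r/\Delta})$ for $\Delta\ge3$ and $O(n^{r/2}\ln n)$ for $\Delta=2$.
\end{proof}

\subsection{Separators and rounding}
We need two standard facts, and include their proofs.

\begin{lemma}\label{lem:sep}
For every real $s\ge1$, one can delete at most $2n/s$ vertices from an $n$-vertex pseudoforest so that each remaining component has at most $s$ vertices.
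\end{lemma}

\begin{proof}
Call a graph large if it has more than $s$ vertices. With at most $n/s$ deletions we break the cycles of all large components. While a large component remains, root it and delete a deepest vertex whose subtree is large. The rest of that subtree falls into components that are not large and are never touched again. So these subtrees are disjoint, and there are at most $n/s$ of them.
\end{proof}

\begin{lemma}[Beck and Fiala~\cite{BF}]\label{lem:BF}
If $a_1,\dots,a_q\in\mathbb R^N$ have $\ell_1$-norm at most $L$, then there are signs $\eps_k\in\{-1,1\}$ with $\|\sum_k\eps_ka_k\|_\infty\le2L$.
\end{lemma}

\begin{proof}
Start with all $\eps_k=0$. Call an index $k$ floating if $|\eps_k|<1$, and a coordinate $j$ heavy if $\sum_{k\text{ floating}}|a_k(j)|>L$. As long as there are floating indices, they outnumber the heavy coordinates. We can therefore move the floating $\eps_k$ along a line, keeping all heavy coordinates of $\sum_k\eps_ka_k$ fixed, until one of these $\eps_k$ reaches $\pm1$. Repeat until no index floats. Each coordinate of the sum is still $0$ at the first moment when it is not heavy, and afterwards it changes by at most $2L$ in total.
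\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}\label{sec:embed}
Indices of the $F_i$ are read modulo $\Delta$. We write $N(X)$ for the set of neighbours of $X$ in $F_1\cup\dots\cup F_\Delta$.

\subsubsection*{Step 1: nested separators}
Put $X_d=\emptyset$ for $d\le0$ and $X_d=V$ for $d>D$. For $d=1,\dots,D$ in turn, let $S_d$ be the set that Lemma~\ref{lem:sep} deletes from $F_d$ for $s=s_d$, and choose any $X_d\subseteq V$ with
\[
X_d\supseteq X_{d-1}\cup N(X_{d-c})\cup S_d\qquad\text{and}\qquad|X_d|=\lfloor300n/s_d\rfloor.
\]
This is possible because the size of the union is at most
\[
\Bigl(\frac{300}{\sqrt2}+5r\Delta\cdot\frac{300}{2^{c/2}}+2\Bigr)\frac n{s_d}\le(213+75+2)\frac n{s_d}<\frac{300n}{s_d}<n.
\]
Thus the sets $X_d$ increase, $N(X_d)\subseteq X_{d+c}$ for every $d$, and for $1\le d\le D$ every component of $F_d-X_d$ has at most $s_d$ vertices.

\subsubsection*{Step 2: balanced labels}
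We give each vertex of $V$ a binary \emph{label} of length $D$, one digit at a time. Let $V_w$ be the set of vertices whose label begins with $w$. We ensure that the $d$th digit is constant on each component of $F_d-X_d$, and that
\begin{equation}\label{eq:balance}
\Bigl|\,|V_w\sm X_j|-\frac{n-|X_j|}{2^d}\Bigr|\le50\Bigl(\frac54\Bigr)^{j-d}s_d
\qquad\text{for all $w\in\{0,1\}^d$ and $d\le j\le D$.}
\end{equation}
For $d=0$ the left side is zero. Let $1\le d\le D$, and suppose that the first $d-1$ digits have been chosen. Partition $V$ into \emph{pieces}: the components of $F_d-X_d$ and the single vertices of $X_d$. To each piece $P$ assign the vector with entries
\[
(4/5)^{j-d}\,\bigl|(P\cap V_w)\sm X_j\bigr|\qquad\bigl(w\in\{0,1\}^{d-1},\ d\le j\le D\bigr).
\]
These sets $V_w$ partition $V$, so the vector has $\ell_1$-norm at most $5|P|\le5s_d$. Take signs from Lemma~\ref{lem:BF}, and let the $d$th digit be $0$ on the positive pieces and $1$ on the negative ones. Then $|V_{w0}\sm X_j|$ and $|V_{w1}\sm X_j|$ both differ from $\frac12|V_w\sm X_j|$ by at most $5(5/4)^{j-d}s_d$. By induction, $\frac12|V_w\sm X_j|$ differs from $(n-|X_j|)/2^d$ by at most
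\[
\tfrac12\cdot50\,(5/4)^{j-d+1}\sqrt2\,s_d<45\,(5/4)^{j-d}s_d.
\]
Adding the two errors gives~\eqref{eq:balance}.

\subsubsection*{Step 3: filling the bags}
We claim that every word $w$ of length $d\le D$ satisfies
\[
|V_w\sm X_{d+1}|\le m_d\le|V_w\sm X_d|.
\]
Both inequalities are trivial for $d=0$, and the first is trivial for $d=D$. In the other cases we apply~\eqref{eq:balance} with $j=d$ and $j=d+1$. As $n/2^d=s_d^2$, it gives
\begin{align*}
|V_w\sm X_d|&\ge s_d^2-300s_d-50s_d\ge m_d,\\
|V_w\sm X_{d+1}|&\le s_d^2-300\sqrt2\,s_d+1+63s_d\le s_d^2-361s_d+1\le m_d.
\end{align*}
By the claim we may choose, for each such $w$, a set $U_w$ of size exactly $m_d$ with
\[
V_w\sm X_{d+1}\subseteq U_w\subseteq V_w\sm X_d.
\]
For the empty word this set is $V$. Put $U_w=\emptyset$ for words of length $D+1$. The sets $U_{w0}$ and $U_{w1}$ are disjoint and lie in $V_w\sm X_{d+1}$, hence in $U_w$. So the sets $U_w\sm(U_{w0}\cup U_{w1})$ partition $V$ and have sizes $m_d-2m_{d+1}=|B_w|$. Let $\varphi$ map each of them bijectively onto the corresponding bag $B_w$.

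If $\varphi(v)$ has word $w$ and depth $d$, then $w$ is a prefix of the label of $v$, and
\begin{equation}\label{eq:depth}
v\in X_{d+2}\sm X_d.
\end{equation}
Indeed, $v\in U_w\subseteq V_w\sm X_d$, and if $v\notin X_{d+2}$, then $d<D$ and $v$ would lie in $U_{w0}$ or $U_{w1}$.

Finally, let $vv'\in E(F_i)$, where $\varphi(v)$ and $\varphi(v')$ have depths $d\le d'$. By~\eqref{eq:depth} we have $v'\in N(X_{d+2})\subseteq X_{d+c+2}$ and $v'\notin X_{d'}$, so $d'\le d+c+1$. If $1\le t\le d$ and $t\equiv i\pmod\Delta$, then by~\eqref{eq:depth} neither $v$ nor $v'$ lies in $X_t$. Thus $vv'$ is an edge of $F_t-X_t$, and the labels of $v$ and $v'$ have the same $t$th digit. Hence $\varphi(v)\sim_i\varphi(v')$.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Let $\Delta=2$ and $r\ge3$. To remove the logarithm, we contract the doubled edge of each star before applying Lemma~\ref{lem:embed}. The stars are chosen so that the contracted sets are small.

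Take $W$, $\sim_1$ and $\sim_2$ from Section~\ref{sec:main}, and let $\cH'$ have vertex set $W\times[5]$. Its edges are the $r$-sets that can be listed as $(u_1,z_1),\dots,(u_r,z_r)$ so that $u_2=u_1$ and, for each $k\ge3$, $u_1\sim_1u_k$ or $u_1\sim_2u_k$. Given $u_1$, there are $O(\sqrt n)$ choices for each such $u_k$ by~\eqref{eq:degree}. Hence $e(\cH')=O(n\cdot n^{(r-2)/2})=O(n^{r/2})$.

Let $H\in\cF^{(r)}(n,2)$, and let $I\subseteq V(H)$ be a maximal set that meets every edge at most once. Each edge has at least two vertices outside $I$, and each vertex lies in at most two edges. So Hall's theorem provides distinct representatives $x_e\in e\sm I$ for $e\in E(H)$. Choose $y_e\in e\sm\{x_e\}$, taking it in $I$ whenever possible, and draw an arrow from $x_e$ to $y_e$. At most one arrow leaves each vertex, and none leaves a vertex of $I$.

Suppose that two arrows are consecutive, say $y_e=x_f$. This vertex is not in $I$, so $e$ misses $I$. The only edges containing it are $e$ and $f\ne e$, so $f$ meets $I$ by maximality, and $y_f\in I$. Thus no directed walk has three arrows. The components of the graph of arrows, which we call \emph{clusters}, are therefore rooted trees of height at most two. They have maximum degree at most two, and so at most five vertices.

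A cluster $Q$ contains $|Q|-1$ arrows. Hence there are at most $2|Q|-2(|Q|-1)=2$ incidences $(v,e)$ with $v\in Q$ and $v\notin\{x_e,y_e\}$. Give them different colours from $\{1,2\}$. If $(v,e)$ has colour $i$, let $Q$ point in $F_i$ to the cluster containing $x_e$ and $y_e$, unless that cluster is $Q$ itself. This defines pseudoforests $F_1$ and $F_2$ on the set of clusters. A cluster meets at most ten edges of $H$, so their union has maximum degree at most $10r=5r\Delta$.

Add isolated vertices to $F_1$ and $F_2$ until they have $n$ vertices, and take $\varphi$ from Lemma~\ref{lem:embed}. Map each cluster $Q$ injectively into $\{\varphi(Q)\}\times[5]$. For every edge $e$, the images of $x_e$ and $y_e$ have the same first coordinate $u$. The image of any other vertex of $e$ has a first coordinate $u'$ with $u\sim_1u'$ or $u\sim_2u'$; recall that both relations are reflexive. So we have embedded $H$ into $\cH'$.\qed

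\end{document}
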